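\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ao}{\mathcal A}
\newcommand{\Lo}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zetam}{\zeta^{\mathfrak m}}
\newcommand{\zetaa}{\zeta^{\mathfrak a}}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}

\begin{document}
\title[Single-valued multiple zeta values over $\Z$]{Single-valued multiple zeta values over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

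\begin{abstract}
The single-valued motivic periods which are integer combinations of multiple zeta values form a free divided power algebra over $\Z$. The halves of Brown's generators generate it at the prime $2$, and at no other prime. We also give a complete set of relations, compare this ring with the integer span of the single-valued multiple zeta values, and extend the freeness, modulo $2\pi i$, to roots of unity of every order.
\end{abstract}
\maketitle

\section{Introduction}
The multiple zeta values
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}\frac{1}{k_1^{n_1}\cdots k_r^{n_r}}\qquad (n_i\geq 1,\ n_r\geq 2)$$
have single-valued counterparts $\zeta_{\sv}(n_1,\ldots,n_r)$, obtained by evaluating single-valued multiple polylogarithms at $1$. This paper is about their structure over $\Z$.

Over $\Q$, the picture is due to Brown. Let $\Ho$ be the algebra of motivic multiple zeta values. A \emph{Hoffman--Lyndon word} is a Lyndon word in the alphabet $\{2,3\}$, ordered by $3<2$. Its weight is the sum of its letters, and $\ell_n$ denotes the number of such words of weight $n$. Brown constructed elements $\zetam_{\sv}(w)\in\Ho$ and proved that the algebra $\Ho^{\sv}$ which they span is a quotient of $\Ho/\zetam(2)\Ho$, is stable under the motivic coaction, and is the polynomial algebra on the $\zetam_{\sv}(w)$ indexed by Hoffman--Lyndon words of odd weight \cite[Theorem 1.1]{BSV}.

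Integer combinations of single-valued multiple zeta values form the coefficient ring in Schnetz's work on graphical functions \cite{Sch}. Brown's theorem does not carry over to them as it stands, since for instance
\begin{equation}\label{ex332}
\zetam_{\sv}(3,3,2)=-\tfrac12\,\zetam_{\sv}(3)\,\zetam_{\sv}(3,2)\ .
\end{equation}
We shall see that the generators must be halved, and that powers must be replaced by divided powers.

\subsection{Contents}
Let $\Ho_\Z$ be the $\Z$-span of the motivic multiple zeta values, and set
$$\Ho^{\sv}_\Z=\Ho^{\sv}\cap\Ho_\Z\ ,\qquad \eta(w)=\tfrac12\,\zetam_{\sv}(w)\quad(w\hbox{ non-empty})\ .$$
A \emph{divided monomial} in a family $(y_i)$ is a finite product $\prod_i y_i^{m_i}/m_i!$. We write $\Z_{(p)}$ for the ring of rationals with denominator prime to $p$.

\begin{thm}\label{thmA}
i). Every $\eta(w)$ lies in $\Ho^{\sv}_\Z$. There is a family of integer linear combinations of the $\eta(w)$, with $\ell_n$ members in each odd weight $n\geq3$ and no others, whose divided monomials form a $\Z$-basis of $\Ho_\Z^{\sv}$. The motivic coaction on $\Ho_\Z^{\sv}$ is defined over $\Z$.

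ii). The divided monomials in the $\eta(w)$, where $w$ runs over the Hoffman--Lyndon words of odd weight, form a basis of $\Ho^{\sv}_\Z\otimes\Z_{(p)}$ if and only if $p=2$.

iii). All relations between the $\eta(w)$ follow, over $\Z$, from the motivic relations modulo $\zetam(2)$, applied to $2\eta(w)$, and from the identities
\begin{equation}\label{introeven}
\eta(w)=-{\sum}'(-1)^{|w''|}\,\eta(w')\,\eta(w'')\qquad\hbox{for $w$ of even weight.}
\end{equation}
Here $\sum' w'\otimes w''$ is the reduced Goncharov coproduct of $w$, and $|\cdot|$ is the weight.
\end{thm}

Part $iii)$ is made precise in proposition \ref{proprel}. Tensoring with $\Q$ gives back Brown's theorem. Applying the period map shows that every real single-valued multiple zeta value is a linear combination, with odd denominators, of divided monomials in the numbers $\frac12\zeta_{\sv}(w)$, for $w$ Hoffman--Lyndon of odd weight.

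The $\Z$-span $\Lambda$ of the $\zetam_{\sv}(w)$ is a smaller lattice, and it behaves differently: it needs generators in even weights too.

\begin{thm}\label{thmB}
i). For $n\geq3$ and $d=\dim\Ho^{\sv}_n$, we have
$$\Ho^{\sv}_{\Z,n}/\Lambda_n\cong\bigoplus_{i=1}^{d}\Z/2^{e_i}\Z\qquad\hbox{with }1\leq e_i\leq n/3\ .$$
Exactly $\ell_n$ of the $e_i$ are equal to $1$. The $2^{e_i}$ are the non-zero elementary divisors, over $\Z_{(2)}$, of the operator $z\mapsto\sum_{z=uv}u\sha\widetilde v$ on words of weight $n$ in letters $f_3,f_5,f_7,\ldots$, where $\widetilde v$ is the reverse of $v$.

ii). As an algebra with divided powers, $\Lambda\otimes\Z_{(2)}$ is generated by the $\zetam_{\sv}(w)$, where $w$ runs over the Hoffman--Lyndon words of all weights $\geq3$, even or odd. None of these generators can be omitted.
\end{thm}

Proposition \ref{propbasis} gives a combinatorial rule which selects a linear basis of $\Lambda\otimes\Z_{(2)}$, and hence of $\Ho^{\sv}$, among the $\zetam_{\sv}(n_1,\ldots,n_r)$ with $n_i\in\{2,3\}$. Theorem \ref{thmN} treats multiple polylogarithms at roots of unity of any order. There we obtain a free divided power algebra over $\Z[\frac12]$, and over $\Z$ if one works modulo $2\pi i$.

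Two things are not obtained in closed form. The generators in theorem \ref{thmA} $i)$ come from a choice of basis in a lattice of indecomposables. The exponents $e_i>1$, and the linear basis just mentioned, are reduced to a finite computation with shuffles of words, but we have no general formula for them.

\subsection{Earlier work}
The closest integral result is Hirose's theorem that the Hoffman elements span $\Ho_\Z\otimes\Z_{(2)}$ \cite{Hi}. We use it in \S\ref{sectGen}, together with the $2$-adic analysis of the coaction due to Brown and Zagier \cite{BMTZ,Za}. Closely related is the freeness of the Grothendieck--Teichm\"uller Lie algebra in characteristic $2$ \cite{Wi}, which comes from OpenAI's proof of the Deligne--Drinfeld conjecture \cite{OA}. These results concern the prime $2$ and do not involve the single-valued map. Parts $i)$ and $iii)$ of theorem \ref{thmA} hold at all primes and are independent of them.

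The idea of computing the single-valued map modulo products is Brown's \cite[\S6.2]{BSV}. Two facts make it work over $\Z$: the single-valued map is divisible by $2$, and the indecomposables have no torsion once divided powers are counted as decomposable.

Section \ref{sectDP} collects what we need on divided powers, and \S\ref{sectSV} treats the single-valued map. The structure over $\Z$ is determined in \S\ref{sectStructure}. Section \ref{sectGen} is devoted to the prime $2$ and to examples.

\subsubsection{Conventions}
Throughout, $k$ is a subring of $\Q$, and $R=\Z_{(2)}$. A subscript $n$ denotes the part of weight $n$, and $\varepsilon$ is the projection onto weight $0$. Families of generators consist of homogeneous elements of positive weight.

\section{Generalities on divided powers}\label{sectDP}

\begin{defn}
A \emph{divided power algebra} over $k$ is a graded $k$-subalgebra $B=\bigoplus_{n\geq0}B_n$ of a commutative graded $\Q$-algebra, such that $B_0=k$, each $B_n$ is finitely generated over $k$, and $x^{[m]}=x^m/m!$ lies in $B$ for all $x\in B_{>0}$. Its module of \emph{indecomposables} $Q(B)$ is the quotient of $B_{>0}$ by the span of the $xy$ and the $x^{[m]}$, for $x,y\in B_{>0}$ and $m\geq2$.
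\end{defn}

Given a family $(x_i)$, write $x^{[\mathbf m]}=\prod_ix_i^{[m_i]}$ and $|\mathbf m|=\sum_i m_i$, and let $\Gamma_k[x_i]$ be the $k$-span of the $x^{[\mathbf m]}$. It is closed under products and divided powers, because
$$(x+y)^{[m]}=\sum_{i+j=m}x^{[i]}y^{[j]}\ ,\qquad (xy)^{[m]}=x^my^{[m]}\ ,\qquad (x^{[m]})^{[n]}\in\Z\,x^{[mn]}\quad(m\geq1)\ .$$
We say that the family \emph{generates} $B$ if $B=\Gamma_k[x_i]$, and that $B$ is \emph{free} on it if the $x^{[\mathbf m]}$ form a basis of $B$. For example, a shuffle algebra over $\Z$ is free on the Lyndon words. This is the integral form of Radford's theorem \cite[Theorem 6.1]{Re}.

\begin{lem}\label{lemNak}
A family generates $B$ if and only if it spans $Q(B)$. If $B$ is free on a family, that family is a basis of $Q(B)$, and $B$ is then free on every family which is a basis of $Q(B)$.
\end{lem}
\begin{proof}
The first statement follows by induction on the weight. If $B$ is free, then $B\otimes\Q$ is a polynomial algebra whose space of indecomposables, in the usual sense, is $Q(B)\otimes\Q$. A family is a system of polynomial generators exactly when it is a basis of this space. This gives the other two statements.
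\end{proof}

The next proposition is a version over $k$ of a theorem on Hopf algebras with divided powers over a field, due to Andr\'e and Sj\"odin \cite{An,Sj}.

\begin{prop}\label{propHopf}
A divided power algebra $B$ which is also a graded Hopf algebra over $k$ is free. In particular, $Q(B)$ is torsion-free.
\end{prop}
\begin{proof}
Choose $x_i\in B$ whose classes form a basis of $Q(B)$ modulo torsion. A connected commutative graded Hopf algebra over $\Q$ is polynomial, so the $x^{[\mathbf m]}$ form a $\Q$-basis of $B\otimes\Q$. Let $\xi_i:B\to k$ be the dual basis to the $x_i$, extended by $\xi_i(1)=0$. Then
$$\delta_i=(\id\otimes\xi_i)\Delta$$
is a derivation of $B$, and $\varepsilon(\delta_ix_j)=\xi_i(x_j)$. Hence $\delta_i-\partial/\partial x_i$ does not lower the degree of a monomial. If $\delta^{\mathbf m}$ is a product, in any order, containing each $\delta_i$ exactly $m_i$ times, it follows that
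\begin{equation}\label{pairing}
\varepsilon\,\delta^{\mathbf m}(x^{[\mathbf m]})=1\ ,\qquad \varepsilon\,\delta^{\mathbf m}(x^{[\mathbf n]})=0\quad\hbox{if }\mathbf n\neq\mathbf m\hbox{ and }|\mathbf n|\geq|\mathbf m|\ .
\end{equation}
Suppose that $b=\sum c_{\mathbf m}x^{[\mathbf m]}\in B$ is not in $\Gamma_k[x_i]$. After removing the terms with $c_{\mathbf m}\in k$, we may assume that no non-zero coefficient lies in $k$. Take $c_{\mathbf m}\neq0$ with $|\mathbf m|$ minimal. By \eqref{pairing}, $c_{\mathbf m}=\varepsilon\,\delta^{\mathbf m}(b)\in k$, a contradiction.
\end{proof}

\section{The single-valued map over $\Z$}\label{sectSV}

\subsection{Reminders}\label{sectrem}
We follow the conventions of \cite[\S4, \S6]{BSV}. The algebra $\Ho$ is a quotient of the shuffle algebra $\Q\langle e^0,e^1\rangle$, via $w\mapsto\zetam(w)$. Let $\pi:\Ho\to\Ao=\Ho/\zetam(2)\Ho$ be the projection, let $\zetaa(w)=\pi\zetam(w)$, and let $\Lo=\Ao_{>0}/\Ao_{>0}^2$. Then $\Ao$ is a graded Hopf algebra, and there is a coaction
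$$\Delta:\Ho\longrightarrow\Ao\otimes\Ho\ ,\qquad\Delta x=\sum x'\otimes x''\ ,$$
with $(\id\otimes\varepsilon)\Delta=\pi$. We write $\sum'$ for the sum over the terms in which both factors have positive weight.

Let $\Ho_k$ and $\Ao_k$ be the images of $k\langle e^0,e^1\rangle$, and put $\Ho_k^{\sv}=\Ho^{\sv}\cap\Ho_k=\Ho_\Z^{\sv}\otimes k$. These are divided power algebras, since the shuffle algebra is one. Shuffle regularization has integer coefficients, so $\Ho_k$ is also the $k$-span of the convergent values. Goncharov's formula for $\Delta$ has integer coefficients as well; for both facts see \cite[\S2.4]{BMTZ}. Therefore
$$\Delta\Ho_k\subset\Ao_k\otimes_k\Ho_k\ ,$$
and $\Ao_k$ is a Hopf algebra over $k$. By proposition \ref{propHopf}, it is free, and $Q(\Ao_k)$ is a lattice in $\Lo$.

Let $\sigma$ act on $\Ho$ and $\Ao$ by $(-1)^n$ in weight $n$. The single-valued map is the graded algebra homomorphism $s:\Ao\to\Ho$ which sends $\zetaa(w)$ to $\zetam_{\sv}(w)$. Its image is $\Ho^{\sv}$. It is defined in \cite[\S6.1]{BSV} by the equation $W^{\mathfrak m}\circ{}^\sigma\!Z^{\mathfrak m}=Z^{\mathfrak m}$, which in terms of the coaction reads
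\begin{equation}\label{defs}
x=\sum s(x')\,\sigma(x'')\qquad\hbox{for all }x\in\Ho\ .
\end{equation}
On applying $\pi$, we find that $\pi s(a)$ is the function $g\mapsto a(g\,\sigma(g)^{-1})$ on the group $\mathrm{Spec}\,\Ao$, and that
\begin{equation}\label{modprod}
\pi s(a)\equiv a-\sigma a\pmod{\Ao_{>0}^2}\qquad\hbox{for }a\in\Ao_{>0}\ .
\end{equation}

\subsection{Halving}
For $a\in\Ao_{>0}$, put $\eta(a)=\frac12s(a)$.

\begin{lem}\label{lemhalf}
If $a\in\Ao_k$ has positive weight, then $\eta(a)\in\Ho_k^{\sv}$.
\end{lem}
\begin{proof}
Write $a=\pi x$ with $x\in\Ho_k$. By \eqref{defs},
\begin{equation}\label{recursion}
s(a)=x-\sigma x-{\sum}'s(x')\,\sigma(x'')\ .
\end{equation}
Now $x-\sigma x$ is $0$ or $2x$, and $s(x')\in2\Ho_k$ by induction on the weight.
\end{proof}

\begin{lem}\label{lemeven}
For all $a\in\Ao_{>0}$ we have
\begin{equation}\label{reality}
s(a+\sigma a)=-{\sum}'s(a')\,s(\sigma a'')\ .
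\end{equation}
In particular, $\eta(a)=-\sum'(-1)^{|a''|}\eta(a')\eta(a'')$ if $a$ has even weight.
\end{lem}
\begin{proof}
Since $\Delta\sigma=(\sigma\otimes\sigma)\Delta$, equation \eqref{defs} for $\sigma x$ reads $\sigma x=\sum s(\sigma x')\,x''$. Substitute this into the right-hand side of \eqref{defs}. By coassociativity,
$$x=\sum h(x')\,x''\ ,\qquad\hbox{where } h(a)=\sum s(a')\,s(\sigma a'')\ .$$
Thus $h(\pi x)=-\sum'h(x')\,x''$ in positive weight, and $h$ vanishes on $\Ao_{>0}$ by induction.
\end{proof}

\section{Structure of $\Ho^{\sv}_\Z$}\label{sectStructure}

\subsection{Freeness}

\begin{thm}\label{thmfree}
Let $(a_i)$ be a family of elements of $\Ao_k$ of odd weight. Then $\Ho_k^{\sv}$ is free on the $\eta(a_i)$ if and only if the $a_i$ form a basis of the odd weight part of $Q(\Ao_k)$. Furthermore, $\pi$ maps $\Ho_k^{\sv}$ isomorphically onto a direct summand of the $k$-module $\Ao_k$.
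\end{thm}
\begin{proof}
Let $a\in\Ao_k$ have odd weight. By lemma \ref{lemhalf}, $\pi\eta(a)\in\Ao_k$. By \eqref{modprod}, it has the same class as $a$ in $\Lo$, and hence in $Q(\Ao_k)\subset\Lo$.

Suppose that the $a_i$ form a basis of the odd part of $Q(\Ao_k)$. Put $y_i=\eta(a_i)$, and choose $b_j\in\Ao_k$ forming a basis of the even part. By lemma \ref{lemNak}, $\Ao_k$ is free on the family $(a_i,b_j)$, and also on the family $(\pi y_i,b_j)$. By lemma \ref{lemeven} and induction on the weight, each $s(b_j)$ is a polynomial in the $y_i$. So every $x\in\Ho^{\sv}$ can be written $\sum c_{\mathbf m}y^{[\mathbf m]}$ with $c_{\mathbf m}\in\Q$. The $\pi y^{[\mathbf m]}$ are part of a $k$-basis of $\Ao_k$. Hence $\pi$ is injective on $\Ho^{\sv}$, and if $x\in\Ho_k$ then all $c_{\mathbf m}$ lie in $k$. Since $y^{[\mathbf m]}\in\Ho_k$, this proves that $\Ho_k^{\sv}$ is free on the $y_i$. It also proves the last statement.

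It follows that $\pi$ induces an isomorphism from $Q(\Ho_k^{\sv})$ to the odd part of $Q(\Ao_k)$, which sends $\eta(a)$ to $a$ for every $a$ of odd weight. The converse is then a consequence of lemma \ref{lemNak}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA} i)]
Apply lemma \ref{lemhalf} and theorem \ref{thmfree} with $k=\Z$. The rank of $Q(\Ao_\Z)_n$ is $\dim\Lo_n$, which is $\ell_n$ for $n\geq3$ and $0$ otherwise \cite[\S8]{BMTZ}. By \cite[Theorem 1.1]{BSV}, $\Delta\Ho^{\sv}\subset\Ao\otimes\Ho^{\sv}$. Expanding in a basis of $\Ao_\Z$ gives
$$\Delta\Ho^{\sv}_\Z\subset(\Ao\otimes\Ho^{\sv})\cap(\Ao_\Z\otimes\Ho_\Z)=\Ao_\Z\otimes\Ho_\Z^{\sv}\ .$$
So the coaction is defined over $\Z$.
\end{proof}

\subsection{Relations}
Let $I=(\Ao_\Z)_{>0}$. This is the abelian group generated by the non-empty words, subject to the motivic relations modulo $\zetam(2)$. Let $P$ be the free divided power algebra on a homogeneous basis of $I$, and write $a\mapsto\langle a\rangle$ for the linear map $I\to P$.

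\begin{prop}\label{proprel}
The homomorphism $P\to\Ho_\Z^{\sv}$ which sends $\langle a\rangle$ to $\eta(a)$ is surjective. Its kernel is the smallest ideal $J$ which is closed under divided powers and contains, for all homogeneous $a,b\in I$, the elements
\begin{gather}
\langle ab\rangle-2\langle a\rangle\langle b\rangle\ ,\qquad \langle a^{[m]}\rangle-2^{m-1}\langle a\rangle^{[m]}\quad(m\geq2)\ ,\label{rel1}\\
\langle a\rangle+{\sum}'(-1)^{|a''|}\langle a'\rangle\langle a''\rangle\qquad(a\hbox{ of even weight})\ .\label{rel2}
\end{gather}
\end{prop}
\begin{proof}
The ideal $J$ lies in the kernel, because $2\eta$ is multiplicative and by lemma \ref{lemeven}. Let $(a_i)$ be a basis of the odd part of $Q(\Ao_\Z)$, lifted to $I$, and let $P'=\Gamma_\Z[\langle a_i\rangle]$. By theorem \ref{thmfree}, $P'$ maps isomorphically onto $\Ho_\Z^{\sv}$. So it suffices to show that $P'+J=P$.

The subring $P'+J$ is closed under divided powers. We show by induction on the weight that it contains every $\langle a\rangle$. In even weight, use \eqref{rel2}. In odd weight, $a$ is an integer combination of the $a_i$, of products, and of divided powers of elements of lower weight, and we use \eqref{rel1}.
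\end{proof}

This proves theorem \ref{thmA} $iii)$. The motivic relations are now known to be generated over $\Q$ by the associator relations \cite{OA}, \cite[\S1.2]{Hi}. The group $I$, and hence the whole presentation, can therefore be described without motives.

\subsection{Roots of unity}
Let $N\geq1$. In this subsection only, $\Ho_k$ and $\Ao_k$ denote the $k$-spans of the motivic, respectively unipotent de Rham, iterated integrals from $0$ to $1$ of words $w$ in the forms $dz/z$ and $dz/(\theta-z)$, where $\theta^N=1$. The subscript is dropped when $k=\Q$. These are periods of mixed Tate motives over $\Q(\mu_N)$, taken with respect to the canonical fiber functor. The projection $\pi:\Ho\to\Ao$, which kills $(2\pi i)^{\mathfrak m}$, and the coaction $\Delta$ are defined as before. The coaction is dual to the Ihara action, which is given by substitutions with integer coefficients \cite[\S5]{DG}. So $\Delta\Ho_k\subset\Ao_k\otimes_k\Ho_k$, and proposition \ref{propHopf} applies to $\Ao_k$.

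Complex conjugation on $\Q(\mu_N)$ induces involutions of the rings of motivic and of de Rham periods, compatible with $\Delta$. Multiplying by $(-1)^n$ in weight $n$ gives involutions $\sigma$ with
$$\sigma\zetam(w)=(-1)^{|w|}\zetam(\overline w)\ ,\qquad\Delta\sigma=(\sigma\otimes\sigma)\Delta\ ,$$
where $\overline w$ is obtained from $w$ by inverting each $\theta$. The maps $\id$ and $\sigma$ are two points of the torsor of periods which agree on $(2\pi i)^{\mathfrak m}$. As in \cite[\S3.1]{BSV}, they differ by a unique point $s$ of the unipotent part of the motivic Galois group. Thus $s$ is an algebra homomorphism on $\Ao$ which satisfies \eqref{defs}. Equations \eqref{modprod}, \eqref{recursion} and \eqref{reality} follow as above, and \eqref{recursion} shows that $s$ is graded and that $s(\Ao_k)\subset\Ho_k$. Put $\Ho^{\sv}=s(\Ao)$, and let $Q^-\subset Q(\Ao_\Z)$ be the kernel of $1+\sigma$.

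\begin{thm}\label{thmN}
For every $N\geq1$, the map $\pi$ is injective on $\Ho^{\sv}$, and:

i). The $\Z[\frac12]$-span of the single-valued values equals $\Ho^{\sv}\cap\Ho_{\Z[1/2]}$. It is free on the $s(a_i)$, for any family $(a_i)$ in $\Ao_\Z$ which is a basis of $Q^-$.

ii). The ring $\pi(\Ho^{\sv})\cap\Ao_\Z$ is a free divided power algebra over $\Z$, and its module of indecomposables is isomorphic to $Q^-$.
\end{thm}
\begin{proof}
Since $Q(\Ao_\Z)$ is torsion-free, $Q^-$ is a direct summand. Complete $(a_i)$ to a family $(a_i,b_j)$ on which $\Ao_\Z$ is free. Modulo products, every $a\in\Ao_{>0}$ is the sum of $\frac12(a+\sigma a)$ and a rational combination of the $a_i$. By \eqref{reality} and induction, the $s(a_i)$ generate $\Ho^{\sv}$. By \eqref{modprod}, $\pi s(a_i)\equiv2a_i$ modulo products, so $\Ao_{\Z[1/2]}$ is free on $(\pi s(a_i),b_j)$. As in the proof of theorem \ref{thmfree}, we deduce that $\pi$ is injective on $\Ho^{\sv}$ and that $\Ho^{\sv}\cap\Ho_{\Z[1/2]}$ is free on the $s(a_i)$. Their divided monomials lie in $s(\Ao_\Z)$, which proves $i)$.

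For $ii)$, let $\xi_j$ and $\delta_j$ be the linear form and the derivation attached to $b_j$ in the proof of proposition \ref{propHopf}. The form $\xi_j$ kills $Q^-$, which contains the image of $1-\sigma$, so it is $\sigma$-invariant. Now $\delta_j$ is the derivative of right translation along $\xi_j$, and $g\,\sigma(g)^{-1}$ is unchanged when $g$ is multiplied on the right by a $\sigma$-invariant element. Therefore every $\delta_j$ vanishes on $\pi(\Ho^{\sv})$.

Let $e:\Ao\to\Q[a_i]$ be the homomorphism which sets all $b_j$ to zero. We claim that
\begin{equation}\label{claim}
x\in\pi(\Ho^{\sv})\ \hbox{ and }\ e(x)\in\Gamma_\Z[a_i]\quad\Longrightarrow\quad x\in\Ao_\Z\ .
\end{equation}
Expand $x$ in divided monomials in $(a_i,b_j)$, and write $x=x_0+x_1$, where $x_0$ collects the terms with integer coefficients. If $x_1\neq0$, take a term of $x_1$ of minimal degree, with exponent $\mathbf m$ and coefficient $c\notin\Z$. This term involves some $b_j$. Order the factors of $\delta^{\mathbf m}$ so that $\delta_j$ acts first. Then \eqref{pairing} gives $0=\varepsilon\,\delta^{\mathbf m}(x)=\varepsilon\,\delta^{\mathbf m}(x_0)+c$, so $c\in\Z$. This contradiction proves \eqref{claim}.

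The map $e:\pi(\Ho^{\sv})\to\Q[a_i]$ is an isomorphism, since it sends the polynomial generators $\pi s(a_i)$ to $2a_i$ modulo products. By \eqref{claim}, it identifies $\pi(\Ho^{\sv})\cap\Ao_\Z$ with $\Gamma_\Z[a_i]$.
\end{proof}

\begin{rem}
For $N=2$ the involution $\sigma$ is again $(-1)^n$ in weight $n$. Hence lemma \ref{lemhalf}, theorem \ref{thmfree} and proposition \ref{proprel} hold for alternating sums, with the same proofs.
\end{rem}

\section{Generators at the prime $2$ and examples}\label{sectGen}

We return to $N=1$, and work over $R=\Z_{(2)}$.

\subsection{Hoffman elements}\label{sectinput}
The \emph{level} of a word in $\{2,3\}$ is its number of $3$'s. Let $F_\ell\Ho$ be the $\Q$-span of the $\zetam(w)$ for $w$ of level $\leq\ell$, and let $2^{\{a\}}$ denote a string of $a$ twos. We use the following known results.

\smallskip
(a) The $\zetam(w)$, for $w$ a word in $\{2,3\}$, form a $\Q$-basis of $\Ho$, and those indexed by Hoffman--Lyndon words are polynomial generators \cite[Theorem 1.1 and \S8]{BMTZ}. Also $\zetam(2^{\{n\}})=6^n\zetam(2)^n/(2n+1)!$ \cite[\S3.3]{BMTZ}.

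\smallskip
(b) The $\zetam(w)$, for $w$ a word in $\{2,3\}$, span $\Ho_R$ over $R$ \cite[Theorem 4 and \S1.2]{Hi}.

\smallskip
(c) If $v=2^{\{a\}}32^{\{b\}}$ and $r=a+b+1$, then $\zetaa(v)=c_v\,\zetaa(2r+1)$ in $\Lo$, where
$$c_v=2(-1)^r\Big(\binom{2r}{2a+2}-(1-2^{-2r})\binom{2r}{2b+1}\Big)\ .$$
See \cite{Za} and \cite[\S4]{BMTZ}. For $v=32^{\{r-1\}}$ we denote this number by
\begin{equation}\label{kappa}
\kappa_r=(-1)^r\,2r\,\big(2r-3+2^{1-2r}\big)\ .
\end{equation}

(d) Let $\xi$ be a linear form on $\Ao$ which factors through $\Lo_{2r+1}$, and let $w$ have level $\ell$. Then, modulo $F_{\ell-2}\Ho$,
$$(\xi\otimes\id)\Delta\,\zetam(w)\equiv\xi(\zetaa(2r+1))\Big(\sum_{w=uv}c_v\,\zetam(u)+2E\Big)\ .$$
Here $v$ is required to have level $1$ and weight $2r+1$, and $E$ is an integer combination of the $\zetam(u)$ with $u$ of level $\ell-1$ \cite[\S5 and Theorem 6.1]{BMTZ}. The terms in $2E$ are of two kinds. A factor $v$ of $w$ which is not at the right end contributes $c_v-c_{\widetilde v}$, an even integer by (c). The remaining terms have coefficient $\pm2$, by \cite[Lemma 3.8]{BMTZ}.

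\subsection{A model for $\Ho_R$}
Let $\U_k=k\langle f_3,f_5,\ldots\rangle$ be the Hopf algebra with the shuffle product and the deconcatenation coproduct, where $f_n$ has weight $n$. Let $\V_k=\U_k\otimes_k\Gamma_k[t]$, where $t$ has weight $2$. Both algebras are also graded by the \emph{length} of words in the $f_n$.

By (a), the Hoffman--Lyndon words other than $2$ give a basis of $\Lo$. Let $\xi_r$ be the member of the dual basis attached to $32^{\{r-1\}}$, and let $\partial_r=(\xi_r\otimes\id)\Delta$, which is a derivation of $\Ho$. Let $\rho:\Ho\to\Q[t]$ be the homomorphism which sends $\zetam(2)$ to $t$ and the other Hoffman--Lyndon elements to $0$. As in \cite{BDec}, define
$$\phi:\Ho\longrightarrow\V_\Q\ ,\qquad\phi(x)=\sum_{j\geq0}\ \sum_{r_1,\ldots,r_j\geq1}f_{2r_1+1}\cdots f_{2r_j+1}\otimes\rho(\partial_{r_j}\cdots\partial_{r_1}x)\ .$$
It is an algebra homomorphism by the Leibniz rule.

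We make a parallel construction for the shuffle algebra $\Z\langle2,3\rangle$. Write $X_w$ for the monomial in non-commuting variables $X_2,X_3$ which corresponds to a word $w$. Consider the Lie polynomials
$$\lambda_r=[\cdots[[X_3,X_2],X_2],\cdots,X_2]=\sum_{a+b=r-1}(-1)^a\binom{r-1}{a}X_2^aX_3X_2^b\ ,$$
and set $d_r(w)=\sum_{w=uv}(\lambda_r|v)\,u$, where $(\lambda_r|v)$ is the coefficient of $X_v$ in $\lambda_r$. A Lie polynomial is orthogonal to non-trivial shuffles, so $d_r$ is a derivation. Let $\rho_0:\Z\langle2,3\rangle\to\Gamma_\Z[t]$ be the homomorphism which sends $2^{\{n\}}$ to $t^{[n]}$ and all other words to $0$. Replacing $(\partial_r,\rho)$ by $(d_r,\rho_0)$ in the definition of $\phi$ gives a ring homomorphism
$$\psi:\Z\langle2,3\rangle\longrightarrow\V_\Z$$
which takes level to length.

\begin{lem}\label{lemtop}
The map $\psi$ is an isomorphism. If $w$ has level $\ell$, then $\phi\,\zetam(w)$ has no terms of length $>\ell$, and its part $T(w)$ of length $\ell$ lies in $\psi(w)+2\V_R$.
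\end{lem}
\begin{proof}
The coefficient of $f_{2r_1+1}\cdots f_{2r_j+1}\otimes t^{[n]}$ in $\psi(w)$ is the coefficient of $X_w$ in
\begin{equation}\label{dualpsi}
X_2^n\,\lambda_{r_j}\cdots\lambda_{r_1}\ .
\end{equation}
The lexicographically smallest word in \eqref{dualpsi} is $2^{\{n\}}32^{\{r_j-1\}}\cdots32^{\{r_1-1\}}$, with coefficient $1$. Every word has this form in exactly one way, so $\psi$ is unitriangular.

Put $\mu_r=(-1)^r2^{2-2r}r$, and note that $\mu_r^{-1}\in R$. For $v$ as in (c), the difference $c_v-(-1)^r2^{1-2r}\binom{2r}{2b+1}$ is an even integer. Hence, modulo $2R$,
$$\frac{c_v}{\mu_r}\equiv\frac1{2r}\binom{2r}{2b+1}=\frac1{2b+1}\binom{2r-1}{2b}\equiv\binom{r-1}{b}\ ,$$
by Lucas' theorem. In particular $\kappa_r/\mu_r\equiv1$. So $\kappa_r^{-1}\in R$, and $c_v/\kappa_r\equiv(\lambda_r|v)$ modulo $2R$. Since $\xi_r(\zetaa(2r+1))=\kappa_r^{-1}$, it follows from (d) that $\partial_rF_\ell\Ho\subset F_{\ell-1}\Ho$. It also follows that the induced map on $\mathrm{gr}^F\Ho$ has, in the Hoffman basis, a matrix with entries in $R$ which is congruent modulo $2$ to that of $d_r$. Finally,
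$$\rho\,\zetam(2^{\{n\}})=\frac{3^n}{1\cdot3\cdots(2n+1)}\,t^{[n]}\equiv t^{[n]}\pmod{2\Gamma_R[t]}\ .$$
Applying $\ell$ derivations and then $\rho$ gives the second statement.
\end{proof}

Let $\overline\phi$ and $\overline\psi$ be obtained from $\phi$ and $\psi$ by setting $t=0$.

\begin{prop}\label{propmodel}
The divided power algebra $\Ho_R$ is free on the Hoffman--Lyndon elements, and $\Ao_R$ is free on those of weight $\geq3$. The map $\overline\phi$ induces an isomorphism of graded Hopf algebras $\Ao_R\cong\U_R$.
\end{prop}
\begin{proof}
By lemma \ref{lemtop} and Nakayama's lemma, the $T(w)$ form an $R$-basis of $\V_R$. By (a), $\phi$ is therefore bijective. By (b), the part of maximal length of $\phi(x)$ lies in $\V_R$ for every non-zero $x\in\Ho_R$.

Let $l$ run over the Hoffman--Lyndon words. By Radford's theorem, $\V_R$ is free on the $\psi(l)$. The $T(l)$ are congruent to them modulo $2$, so they too form a basis of $Q(\V_R)$, and $\V_R$ is free on the $T(l)$. A divided monomial in the $\zetam(l)$ lies in $\Ho_R$, and the part of maximal length of its image under $\phi$ is the same divided monomial in the $T(l)$. Given $x\in\Ho_R$, we can thus lower the maximal length of $\phi(x)$ by subtracting an element of $\Gamma_R[\zetam(l)]$ from $x$. By induction, $\Ho_R=\Gamma_R[\zetam(l)]$. The $\zetam(l)$ are algebraically independent, which gives the statement about $\Ho_R$. Setting $\zetam(2)=0$ gives the one about $\Ao_R$.

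It follows that $\xi_r(\Ao_R)\subset R$ and $\rho(\Ho_R)\subset\Gamma_R[t]$. Hence $\partial_r$ preserves $\Ho_R$, and $\phi(\Ho_R)\subset\V_R$. Equality holds because the $T(w)$ span $\V_R$. Since $\phi\,\zetam(2)=t$, we obtain an isomorphism of algebras $\Ao_R\to\U_R$. The coefficient of $f_{2r_1+1}\cdots f_{2r_j+1}$ in this map is the convolution product $\xi_{r_1}*\cdots*\xi_{r_j}$, so it respects coproducts.
\end{proof}

\subsection{Hoffman-type generators for $\Ho^{\sv}_R$}

\begin{proof}[Proof of theorem \ref{thmA} ii)]
By theorem \ref{thmfree}, we must decide whether the Hoffman--Lyndon words of odd weight give a basis of the odd part of $Q(\Ao_{\Z_{(p)}})$. For $p=2$ they do, by proposition \ref{propmodel}. Let $p$ be odd. By (c),
$$\zetaa(32^{\{p-1\}})=\kappa_p\,\zetaa(2p+1)\qquad\hbox{in }Q(\Ao_{\Z_{(p)}})\subset\Lo\ ,$$
and $\kappa_p\in p\Z_{(p)}$ by \eqref{kappa}. So this Hoffman--Lyndon element is divisible by $p$, and cannot belong to a basis.
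\end{proof}

\subsection{The span of the single-valued multiple zeta values}
The map $\pi s:\Ao\to\Ao$ depends only on the graded Hopf algebra structure of $\Ao$. Under $\overline\phi$ it becomes the map
$$\sv:\U_R\longrightarrow\U_R\ ,\qquad z\mapsto\sum_{z=uv}u\sha\widetilde v\ ,$$
which satisfies $\sv(f_a)=2f_a$ and $\sv(f_azf_b)=f_a\,\sv(zf_b)+f_b\,\sv(f_az)$ \cite[\S7.2]{BSV}. Its transpose in the basis of words is therefore given by
\begin{equation}\label{transpose}
\sv^t(1)=1\ ,\qquad\sv^t(f_az)=f_a\,\sv^t(z)+\sv^t(z)\,f_a\ ,
\end{equation}
where juxtaposition is concatenation. Such iterated anticommutators were studied in characteristic zero by Robbins \cite{Ro}.

\begin{proof}[Proof of theorem \ref{thmB}]
We have $\Lambda=s(\Ao_\Z)$, so $\Lambda_n\subset2\Ho_{\Z,n}^{\sv}$ by lemma \ref{lemhalf}. Let $\Ho_\Z^{\sv}$ be free on $y_i=\eta(a_i)$. Then $s(a^{[\mathbf m]})=2^{|\mathbf m|}y^{[\mathbf m]}$, and $|\mathbf m|\leq n/3$ in weight $n$. Hence $\Ho^{\sv}_{\Z,n}/\Lambda_n$ has the stated form. Being a $2$-group, it can be computed over $R$. By theorem \ref{thmfree} and proposition \ref{propmodel}, $\overline\phi\pi$ identifies $\Ho_R^{\sv}$ with a direct summand of $\U_R$, and $\Lambda\otimes R$ with $\sv(\U_R)$. So the $2^{e_i}$ are the non-zero elementary divisors of $\sv$ in weight $n$.

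The number of $e_i$ equal to $1$ is the rank of $\frac12\sv^t$ modulo $2$. By \eqref{transpose},
$$\tfrac12\,\sv^t(f_{a_1}\cdots f_{a_j})\equiv[f_{a_1},[f_{a_2},\ldots,[f_{a_{j-1}},f_{a_j}]\cdots]]\pmod2\ .$$
These brackets span the free Lie algebra on $f_3,f_5,\ldots$ over $\mathbb F_2$. Its dimension in weight $n$ is the number of Lyndon words of weight $n$ in these letters, which is $\dim\Lo_n=\ell_n$. This proves $i)$.

The elements in $ii)$ generate $\Lambda\otimes R$ by proposition \ref{propmodel}. By \eqref{rel1}, $\eta$ induces a map
$$Q(\Ao_R)_n\otimes\mathbb F_2\longrightarrow\Ho^{\sv}_{R,n}\otimes\mathbb F_2\ .$$
We have just seen that its rank is $\ell_n$, so it is injective. Suppose that some $\zetam_{\sv}(l)$ lay in the divided power algebra generated by the others. Then $s$ would kill an element of $\Ao_R$ whose class in $Q(\Ao_R)$ has coefficient $1$ on the basis vector $\zetaa(l)$. This contradicts the injectivity.
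\end{proof}

To select a linear basis, define an endomorphism of $R\langle2,3\rangle$ by
$$s_0(w)=\sum_{w=uv}(-1)^{\deg_2u}\ \widetilde u\sha v\ ,$$
where $\deg_2u$ is the number of $2$'s in $u$. Let $M_n$ be its image in weight $n$. Run through the words of weight $n$ in lexicographic order, and keep $w$ if the class of $s_0(w)$ in $M_n/2M_n$ is not in the span of the previous ones. Call the resulting set $B_n$.

\begin{prop}\label{propbasis}
The $\zetam_{\sv}(w)$, for $w\in B_n$, form an $R$-basis of $\Lambda_n\otimes R$, and hence a $\Q$-basis of $\Ho_n^{\sv}$.
\end{prop}
\begin{proof}
We first show that $\psi s_0=\sv\,\overline\psi$. For $z=f_{2r_1+1}\cdots f_{2r_j+1}$, put $\lambda_z=\lambda_{r_j}\cdots\lambda_{r_1}$. By \eqref{dualpsi}, the series $g=\sum_w\psi(w)X_w$ factors as
$$g=\exp(tX_2)\,h\ ,\qquad\hbox{where }h=\sum_zz\,\lambda_z=\sum_w\overline\psi(w)X_w\ .$$
Let $\dagger$ be the $\V_\Z$-linear anti-automorphism which fixes $X_3$ and sends $X_2$ to $-X_2$. It fixes each $\lambda_r$ and inverts $\exp(tX_2)$. Therefore
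$$\sum_w\psi s_0(w)\,X_w=g^\dagger g=h^\dagger h=\sum_{u,v}(\widetilde v\sha u)\,\lambda_v\lambda_u=\sum_z\sv(z)\,\lambda_z\ ,$$
and comparing coefficients of $X_w$ gives the claim.

Since $\psi$ is injective and $\overline\psi$ is surjective, $\psi$ identifies $M_n$ with $M=\sv(\U_{R,n})$. By Nakayama's lemma, the $\sv\,\overline\psi(w)$ for $w\in B_n$ form a basis of $M$, and each of them is homogeneous for the length. On the other hand, $\overline\phi\pi$ identifies $\Lambda_n\otimes R$ with $M$, and sends $\zetam_{\sv}(w)$ to $\sv\,\overline\phi\,\zetaa(w)$. By lemma \ref{lemtop} and proposition \ref{propmodel}, this is congruent to $\sv\,\overline\psi(w)$ modulo $2M$ and elements of $M$ of smaller length. The matrix relating the two families is thus unitriangular modulo $2$.
\end{proof}

\subsection{Examples}
In weight $5$, fact (c) and the shuffle relation for $\zetam(2)\zetam(3)$ give
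$$\eta(5)=\zetam(5)\ ,\quad\eta(1,4)=2\,\zetam(5)\ ,\quad\eta(2,3)=-\tfrac{11}2\,\zetam(5)\ ,\quad\eta(3,2)=\tfrac92\,\zetam(5)\ .$$
The other four convergent indices are dual to these. So $\Ho^{\sv}_{\Z,5}$ is generated by $\frac12\zetam(5)$, which is not $\pm\eta(w)$ for any convergent $w$. The generators in theorem \ref{thmA} $i)$ therefore cannot all be individual convergent values.

In weight $8$, the reduced coproduct of $\zetaa(3,3,2)$ is
$$\zetaa(3,2)\otimes\zetaa(3)-2\,\zetaa(3)\otimes\zetaa(3,2)\ .$$
Relation \eqref{introeven} becomes $\eta(3,3,2)=-\eta(3)\eta(3,2)$, which is \eqref{ex332}.

Finally, $\sv$ preserves the number of occurrences of each letter, and in weights $\leq14$ every word is a rearrangement of $f_a^j$ or of $f_a^jf_b$. In the first case the elementary divisor is $2^j$. Taking $a=3$ shows that the bound $e_i\leq n/3$ is attained whenever $3$ divides $n$. In the second case, with $a\neq b$, identify $f_a^if_bf_a^{i'}$ with the commutative monomial $x^iy^{i'}$. By \eqref{transpose}, the image of $\sv^t$ is spanned by the polynomials $2^i(x^i+y^i)(x+y)^{j-i}$ for $0\leq i\leq j$. The non-zero elementary divisors are $2$ for $j=1$, and $2,8$ for $j=2,3$. This gives the orders of the cyclic factors of $\Ho^{\sv}_{\Z,n}/\Lambda_n$:

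{\small
$$\begin{array}{c|c|c|c|c|c|c|c|c|c|c|c}
n&3&5&6&7&8&9&10&11&12&13&14\\ \hline
2^{e_i}&2&2&4&2&2&2,8&2,4&2,2,8&2,2,16&2,2,2,8,8&2,2,2,4,8
\end{array}$$}

\end{document}
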